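\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bE}{\bar{\mathcal{E}}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Fixed points of BBM: a short proof]{A short proof of the characterization of the fixed points of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

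\begin{document}

\begin{abstract}
Chen, Garban and Shekhar proved that the non-empty point processes with a top particle which are invariant under branching Brownian motion with drift $-\sqrt2$ are exactly the random shifts of the extremal process. We give a short proof of this theorem. Bramson's $\psi$-function, the sharp tail bounds for the maximum and the conditional convergence of the decoration are replaced by one pointwise inequality, which we derive from the reflection principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
In binary branching Brownian motion (BBM), each particle performs a standard Brownian motion and is replaced by two independent copies of itself at rate one. Start from one particle at $0$, write $\{\chi_k(t)\}_{k\le n(t)}$ for the positions at time $t$, and set $m(t)=\sqrt2\,t-\frac{3}{2\sqrt2}\log t$. Bramson \cite{Bra78,Bra83} located the maximum at $m(t)+O(1)$. The whole cloud seen from there,
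\[
\calE_t:=\sum_{k\le n(t)}\delta_{\chi_k(t)-m(t)},
\]
converges in law to a randomly shifted decorated Poisson process \cite{ABBS13,ABK13}. Since $m'(t)\to\sqrt2$, this limit is an equilibrium for BBM with drift $-\sqrt2$. Chen, Garban and Shekhar \cite{CGS23} showed that up to a shift it is the only one. The proofs of this fact that we know of \cite{CGS23,CCSZ26} rest on Bramson's fine estimates for the FKPP equation. The purpose of this note is to give an elementary one.

\subsection{The particle system and its fixed points.}
Let $\calN$ be the space of locally finite point measures on $\R$ with the vague topology, and let $\M:=\{\eta\in\calN:\eta(\R_+)<\infty\}$. A point process is a random element $\theta=\sum_i\delta_{x_i}$ of $\calN$. Given i.i.d.\ BBMs $\chi^i$ independent of $\theta$, put
\[
\theta_t:=\sum_i\sum_{k\le n^i(t)}\delta_{x_i+\chi^i_k(t)-\sqrt2t}.
\]
We call $\theta$ a \emph{fixed point} if, for every $t>0$, $\theta_t$ is a.s.\ locally finite and has the law of $\theta$. We write $\theta^S:=\sum_i\delta_{x_i+S}$.

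\subsection{Main result.}
Let $\sum_i\delta_{p_i}$ be a Poisson process of intensity $\sqrt2e^{-\sqrt2x}dx$. Independently, let $\calD^i=\sum_j\delta_{\calD^i_j}$ be i.i.d.\ copies of the decoration process $\calD$ of \cite{ABBS13,ABK13}, which lives on $(-\infty,0]$ and has an atom at $0$. Set
\[
\bE:=\sum_{i,j}\delta_{p_i+\calD^i_j}.
\]

\begin{theorem}[\cite{CGS23}]\label{t.main}
Let $\theta$ be a point process such that $\theta\in\M$ and $\theta\ne0$ a.s. Then $\theta$ is a fixed point if and only if $\theta\overset d=\bE^S$ for some real random variable $S$ independent of $\bE$.
\end{theorem}

\begin{remark}
Besides textbook facts, the proof uses two results: McKean's equation \eqref{e.FKPP}, and the convergence of $\calE_t$ (Theorem \ref{t.ext}), which is what defines $\bE$. The second serves only to show that $\bE$ is a fixed point. The description of all the fixed points by one random parameter (Proposition \ref{p.class}) does not depend on it.
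\end{remark}

\begin{remark}
The hypothesis $\theta\in\M$ is now known to be superfluous \cite{CCSZ26}. Section \ref{ss.top} gives a short argument for this as well.
\end{remark}

\subsection{Links to other works.}
\begin{enumerate}
\item The proof in \cite{CGS23} cuts the initial particles into three windows. The middle one is treated by the conditional limit theorem for the decoration from \cite{ABK13}. The other two are discarded by contradiction, using sharp two-sided tail bounds for the maximum and Bramson's $\psi$-function. We keep the guiding idea of that paper: what is hard to estimate at time $t$ can be controlled by stationarity at another time.

\item The domains of attraction are determined in \cite{CGS24}, and the sums $Z_t$ of \eqref{e.Z} appear there, up to a constant and a cut-off. The recent work \cite{CCSZ26} removes the top particle assumption and also covers stronger drifts. Both papers rely on the $\psi$-function. Earlier classifications are due to Liggett \cite{Lig78} without branching, and to Kabluchko \cite{Kab12} for stronger drifts and locally finite intensity.

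\item Comparing the FKPP equation with a linear Dirichlet problem is a classical method, see G\"artner \cite{Gar82}, Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR13}, and \cite{NRR17}. It is applied to the extremal process in \cite{MRR}. Our constant $\mu(f)$ is a multiple of the one in \cite{Bra83,ABK13}, where the asymptotics behind Lemma \ref{l.key} are obtained for $|x|$ of order $\sqrt t$. Lemma \ref{l.crude} is the usual first moment bound with a barrier, see e.g.\ \cite{Rob13}. What we add is the inequality \eqref{e.key}, which holds on a whole half-line and has a direct proof.
\end{enumerate}

\subsection{Sketch of proof.}
The Laplace functional of a fixed point takes the same value at $f$ and at $V_tf$, where $V_t$ is the FKPP flow defined in \eqref{e.V}. On the negative half-line, $V_tf$ is bounded by an integrable function of $t$. There, after an exponential tilt, the FKPP equation is an integrable perturbation of the heat equation with a Dirichlet condition at $0$. One therefore expects $V_tf\approx\mu(f)g_t$, where $\mu(f)$ is a number and $g_t$ is an explicit function that does not depend on $f$.

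Such an equivalence is not uniform in space, but we do not need it to be. Since the Laplace functional does not see time, it is enough to bound $V_tf$ from above and from below by functions $g_s$ \emph{at times $s$ of our choice}. A slightly later time absorbs the far tail, and the time $\sqrt t$ absorbs the region near $0$. Summing these bounds over the atoms of $\theta$ gives the classification.

\subsection*{Organization of the paper.}
Section \ref{s.prelim} collects the tools. Existence is proved in Section \ref{s.exist} and uniqueness in Section \ref{s.unique}. Section \ref{s.concl} contains two complements.

\section{Preliminaries}\label{s.prelim}

\subsection{Laplace functionals.}
For Borel $f\ge0$, write $\pair f\theta=\int f\,d\theta$ and $L_\theta(f)=\E[e^{-\pair f\theta}]$, with $e^{-\infty}=0$. Let $\calC$ be the set of continuous, compactly supported $f\geq0$ which are not identically zero. Local finiteness of $\theta$ is equivalent to
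\begin{equation}\label{e.small}
\lim_{\lambda\downarrow0}L_\theta(\lambda f)=1\qquad\text{for all } f\in\calC.
\end{equation}
Define
\begin{equation}\label{e.V}
V_tf(x):=-\log\E\Big[\exp\Big(-\sum_{k\le n(t)}f\big(x+\chi_k(t)-\sqrt2t\big)\Big)\Big].
\end{equation}
By independence, $L_{\theta_t}(f)=L_\theta(V_tf)$. The values of $L_\theta$ on $\calC$ determine the law of a point process. So, in view of \eqref{e.small}, $\theta$ is a fixed point if and only if
\begin{equation}\label{e.fixed}
L_\theta(V_tf)=L_\theta(f)\qquad\text{for all } f\in\calC,\ t>0 .
\end{equation}
For $\theta\in\M$, the definition in \cite{CGS23} uses the test functions $\sum_kc_k\mathbf 1_{(b_k,\infty)}$ instead. It is equivalent, since these determine the joint law of the variables $\theta_t((b,\infty))$.

\subsection{Extremal process of BBM.}
By the exponential formula for Poisson processes, $L_{\bE}(f)=e^{-\Lambda(f)}$ for every Borel $f\ge0$, where
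\[
\Lambda(f):=\int_\R\E\big[1-e^{-\pair{f(p+\cdot)}{\calD}}\big]\sqrt2e^{-\sqrt2p}\,dp .
\]
Consequently, for $a\in\R$ and $S$ independent of $\bE$,
\begin{equation}\label{e.shift}
\Lambda(f(\cdot+a))=e^{\sqrt2a}\Lambda(f),\qquad L_{\bE^S}(f)=\E\big[\exp\big(-e^{\sqrt2S}\Lambda(f)\big)\big].
\end{equation}

\begin{theorem}[\cite{ABBS13,ABK13}]\label{t.ext}
As $t\to\infty$, $\calE_t$ converges in law in $\calN$ to $\calE_\infty=\bE^{S_0}$, where $S_0$ is a real random variable independent of $\bE$.
\end{theorem}

In particular $\bE$ is locally finite. It is non-empty and has a top particle, because this is true of $\sum_i\delta_{p_i}$.

\subsection{BBM and the FKPP equation.}
Fix $f\in\calC$, and set $\varphi=1-e^{-f}$ and $u(t,x)=1-e^{-V_tf(x)}$. By McKean \cite{McK75}, $u$ is continuous on $[0,\infty)\times\R$ and is a classical solution for $t>0$ of
\begin{equation}\label{e.FKPP}
\partial_tu=\tfrac12\partial_x^2u-\sqrt2\,\partial_xu+u-u^2,\qquad u(0,\cdot)=\varphi .
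\end{equation}
Let $B$ be a Brownian motion, started from $y$ under $\P_y$. Following a single line of descent for the lower bound, and using $1-\prod_k(1-a_k)\le\sum_ka_k$ for the upper bound, we get
\begin{equation}\label{e.first}
\E_x[\varphi(B_t-\sqrt2t)]\le u(t,x)\le e^t\,\E_x[\varphi(B_t-\sqrt2t)].
\end{equation}
Hence, for fixed $t>0$, $u(t,\cdot)$ is positive and
\begin{equation}\label{e.tail}
V_tf(x)\sim u(t,x)=e^{-x^2/(2t)+O(|x|)}\qquad\text{as }|x|\to\infty .
\end{equation}
Now reflect and tilt: the function $v(t,y):=e^{\sqrt2y}u(t,-y)$ solves
\[
\partial_tv=\tfrac12\partial_y^2v-u(t,-y)\,v .
\]
By Girsanov's formula, the upper bound in \eqref{e.first} reads $v(t,y)\le\E_y[v(0,B_t)]$, so $v$ is bounded. It\^o's formula and optional stopping then give, for every stopping time $\sigma\le t$,
\begin{equation}\label{e.FK}
v(t,y)=\E_y\Big[v(t-\sigma,B_\sigma)\,e^{-\int_0^\sigma u(t-s,-B_s)\,ds}\Big].
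\end{equation}

\subsection{Brownian motion on a half-line.}
Let $y,z>0$. By the reflection principle, the density under $\P_y$ of the hitting time of $0$, and the transition density of $B$ killed at $0$, are
\[
h_t(y)=\frac{y}{\sqrt{2\pi t^3}}\,e^{-y^2/(2t)},\qquad
q_t(y,z)=\frac{e^{-(y-z)^2/(2t)}}{\sqrt{2\pi t}}\big(1-e^{-2yz/t}\big).
\]
Note that $t^{3/2}h_t(y)$ increases with $t$, and that
\begin{equation}\label{e.int}
\int_0^\infty\! y\,q_t(y,z)\,dy=z,\qquad\int_0^\infty\!2y\,h_t(y)\,dy=1,\qquad\int_0^th_s(y)\,ds\le e^{-y^2/(2t)}.
\end{equation}
Since $we^{-w/2}\le1-e^{-w}\le w$ for $w\geq0$, we also have
\begin{equation}\label{e.q}
2z\,e^{-z^2/(2t)}\,h_t(y)\le q_t(y,z)\le\frac{2yz}{\sqrt{2\pi t^3}}\,e^{-(y-z)^2/(2t)} .
\end{equation}

\section{Existence of fixed points}\label{s.exist}

We prove the ``if'' part of Theorem \ref{t.main}. The first step is the observation made in \cite[Section 3.2]{ABK13}. Let $f\in\calC$ and $s>0$. Running the dynamics from $\calE_t$ for a time $s$ produces $\calE_{t+s}$ shifted by $m(t+s)-m(t)-\sqrt2s$, and this shift tends to $0$. By Theorem \ref{t.ext},
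\begin{equation}\label{e.flat}
\lim_{t\to\infty}L_{\calE_t}(V_sf)=L_{\calE_\infty}(f).
\end{equation}

As $V_sf$ is not compactly supported, we have to truncate it. Fix $\lambda>0$, and for $R\in\mathbb N$ let $\zeta_R$ be continuous with $\mathbf 1_{[-R,R]}\le\zeta_R\le\mathbf 1_{[-R-1,R+1]}$. By \eqref{e.tail}, $V_sf\le V_{2s}(\lambda f)$ outside a compact set. So for large $R$ we have $0\le V_sf-\zeta_RV_sf\le V_{2s}(\lambda f)$, whence
\[
0\le L_{\calE_t}(\zeta_RV_sf)-L_{\calE_t}(V_sf)\le1-L_{\calE_t}(V_{2s}(\lambda f)).
\]
Let $t\to\infty$, using Theorem \ref{t.ext} and \eqref{e.flat}, and then let $R\to\infty$. This gives
\[
0\le L_{\calE_\infty}(V_sf)-L_{\calE_\infty}(f)\le1-L_{\calE_\infty}(\lambda f).
\]
Letting $\lambda\downarrow0$, we find $L_{\calE_\infty}(V_sf)=L_{\calE_\infty}(f)$. The map $c\mapsto\E[\exp(-ce^{\sqrt2S_0})]$ is injective on $[0,\infty]$, so \eqref{e.shift} yields $\Lambda(V_sf)=\Lambda(f)$. By \eqref{e.shift} again, every $\bE^S$ satisfies \eqref{e.fixed}. \qed

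\section{Uniqueness of fixed points}\label{s.unique}

\subsection{The key lemma.}
For $t>0$, define
\begin{equation}\label{e.Z}
g_t(x):=e^{\sqrt2x}\,h_t(-x)\,\mathbf 1_{\{x\le-1\}},\qquad Z_t:=\pair{g_t}\theta\in[0,\infty].
\end{equation}

\begin{lemma}\label{l.key}
There is a map $\mu:\calC\to(0,\infty)$ such that the following holds for every $f\in\calC$.
\begin{enumerate}
\item For every $x\in\R$, $V_tf(x)\to0$ as $t\to\infty$.
\item For every $a\in\R$, $\mu(f(\cdot+a))=e^{\sqrt2a}\mu(f)$.
\item For every $\eps>0$, there exist $T>0$ and $\rho>1$ such that for all large $t$,
\begin{equation}\label{e.key}
(\mu(f)-\eps)\,g_t\le V_{T+t}f\le(\mu(f)+\eps)\,g_{\rho t}+t^{-1/2}g_{\sqrt t}\quad\text{on }(-\infty,-1].
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{t.main} given Lemma \ref{l.key}.}

\begin{proposition}\label{p.class}
Let $\theta$ be a fixed point with $\theta\in\M$ a.s. There is a random variable $Z\in[0,\infty)$ such that $L_\theta(f)=\E[e^{-\mu(f)Z}]$ for all $f\in\calC$.
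\end{proposition}

\begin{proof}
Let $f\in\calC$ and $0<\eps<\mu(f)$. By \eqref{e.fixed} and the lower bound in \eqref{e.key}, for all large $t$,
\begin{equation}\label{e.up}
L_\theta(f)=L_\theta(V_{T+t}f)\le\E\big[e^{-(\mu(f)-\eps)Z_t}\big].
\end{equation}
The right side is at most $1-(1-e^{-(\mu(f)-\eps)K})\,\P(Z_t>K)$ for any $K>0$. Therefore
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\P(Z_t>K)\le1-L_\theta(f).
\]
The left side does not depend on $f$, so it vanishes by \eqref{e.small}. It follows that $t^{-1/2}Z_{\sqrt t}\to0$ in probability, and that $Z_{t_n}$ converges in law to a finite random variable $Z$ along some sequence $t_n\to\infty$, which does not depend on $f$.

Taking $t=t_n$ in \eqref{e.up} gives $L_\theta(f)\le\E[e^{-(\mu(f)-\eps)Z}]$. Taking $t=t_n/\rho$ in the upper bound of \eqref{e.key} gives
\[
\pair{V_{T+t}f}\theta\le(\mu(f)+\eps)Z_{t_n}+t^{-1/2}Z_{\sqrt t}+\sum_{i:\,x_i>-1}V_{T+t}f(x_i).
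\]
The last sum has finitely many terms because $\theta\in\M$, so it tends to $0$ a.s.\ by Lemma \ref{l.key}(1). Hence, by \eqref{e.fixed}, $L_\theta(f)\ge\E[e^{-(\mu(f)+\eps)Z}]$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{t.main}]
By Section \ref{s.exist}, Proposition \ref{p.class} applies to $\bE$. Call $Z_*$ the corresponding variable. Testing against all the translates of one $f\in\calC$, and using \eqref{e.shift} and Lemma \ref{l.key}(2), we get
\[
e^{-c\Lambda(f)}=\E\big[e^{-c\mu(f)Z_*}\big]\qquad\text{for all }c>0.
\]
So $Z_*$ is a.s.\ equal to a constant $\kappa$, and $\Lambda=\kappa\mu$ on $\calC$. Since $\bE\neq0$, we have $\kappa>0$.

Now let $\theta$ be a fixed point as in the theorem. Take its variable $Z$ independent of $\bE$ and put $S=\frac1{\sqrt2}\log(Z/\kappa)$, with the convention $\bE^{-\infty}=0$. For all $f\in\calC$,
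\[
L_\theta(f)=\E\big[\exp\big(-e^{\sqrt2S}\Lambda(f)\big)\big]=L_{\bE^S}(f).
\]
Thus $\theta\overset d=\bE^S$. Finally $S>-\infty$ a.s., because $\theta\ne0$ a.s.
\end{proof}

\begin{remark}
Every subsequential limit of $Z_t$ satisfies the identity of Proposition \ref{p.class}, and $\mu$ takes all positive values. So $Z_t\to\kappa e^{\sqrt2S}$ in law as $t\to\infty$.
\end{remark}

\subsection{A rough bound.}
From now on $f\in\calC$ is fixed, and $u,v$ are as in Section \ref{s.prelim}.

\begin{lemma}\label{l.crude}
There is $C>0$ such that, with $b(t):=Ct^{-3/2}\log^2t$,
\[
v(t,y)\le(1+|y|)\,b(t)\qquad\text{for all }t\ge2,\ y\in\R .
\]
In particular, $v(t,0)\le b(t)$, and $u(t,-y)\le b(t)$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Let $\ell=2\log t$. If $y\le-\ell$, then $v(s,y)\le e^{\sqrt2y}\le t^{-2}$ for every $s$. If $y>-\ell$, apply \eqref{e.FK} with $\sigma$ the minimum of $t$ and the hitting time of $-\ell$, and bound the exponential by $1$. Using \eqref{e.q},
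\begin{align*}
v(t,y)&\le t^{-2}+\int_{-\ell}^\infty q_t(y+\ell,z+\ell)\,v(0,z)\,dz\\
&\le t^{-2}+t^{-3/2}(|y|+\ell)\int_\R(|z|+\ell)\,v(0,z)\,dz .
\end{align*}
This proves the first claim, as $v(0,\cdot)$ is bounded with compact support. For the last one, use $(1+y)e^{-\sqrt2y}\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{l.key}.}
Assertion (1) follows at once from Lemma \ref{l.crude}. For the other two, the point is that $b$ is integrable at infinity. For $T\ge2$, set
\[
\beta_T:=\int_T^\infty b(s)\,ds,\qquad\mu_T:=\int_0^\infty2z\,v(T,z)\,dz .
\]
Then $\beta_T\to0$ as $T\to\infty$, and $0<\mu_T<\infty$ by \eqref{e.tail}.

Let $t,y>0$. Apply \eqref{e.FK} to $v(T+t,y)$, with $\sigma$ the minimum of $t$ and the hitting time of $0$. By Lemma \ref{l.crude}, the exponential factor lies in $[e^{-\beta_T},1]$, and
\begin{equation}\label{e.sandwich}
e^{-\beta_T}D_t(y)\le v(T+t,y)\le D_t(y)+R_t(y),
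\end{equation}
where
\[
D_t(y):=\int_0^\infty q_t(y,z)\,v(T,z)\,dz,\qquad R_t(y):=\int_0^th_s(y)\,b(T+t-s)\,ds .
\]

\smallskip\noindent\emph{Definition of $\mu(f)$.}
Integrating \eqref{e.sandwich} against $2y\,dy$ and using \eqref{e.int}, we get
\[
e^{-\beta_T}\mu_T\le\mu_{T+t}\le\mu_T+\beta_T .
\]
The upper bound shows that $\limsup_t\mu_t$ is finite and at most $\liminf_T\mu_T$. The lower bound shows that it is positive. We define $\mu(f):=\lim_t\mu_t\in(0,\infty)$.

\smallskip\noindent\emph{Proof of (2).}
Replacing $f$ by $f(\cdot+a)$ replaces $v(t,y)$ by $e^{\sqrt2a}v(t,y-a)$. Hence
\[
\mu(f(\cdot+a))=e^{\sqrt2a}\lim_{t\to\infty}\int_{-a}^\infty2(z+a)\,v(t,z)\,dz .
\]
By Lemma \ref{l.crude}, bounded ranges of $z$ contribute nothing to this limit or to $\lim_t\mu_t$. Since $(z+a)/z\to1$ as $z\to\infty$, the two limits are equal.

\smallskip\noindent\emph{Proof of (3).}
Fix $T\ge2$ and $\rho>1$. All $o(\cdot)$ and $O(\cdot)$ terms below refer to $t\to\infty$ and are uniform in $y\ge1$.

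We start with $D_t$. Insert the inequality $(y-z)^2\ge y^2/\rho-z^2/(\rho-1)$ in \eqref{e.q}:
\[
2z\,e^{-z^2/(2t)}\,h_t(y)\le q_t(y,z)\le2z\,e^{z^2/(2(\rho-1)t)}\,\rho^{3/2}h_{\rho t}(y).
\]
The variables $y$ and $z$ are now separated. Since $v(T,\cdot)$ has a Gaussian tail by \eqref{e.tail}, dominated convergence gives
\begin{equation}\label{e.D}
(\mu_T-o(1))\,h_t(y)\le D_t(y)\le(\mu_T+o(1))\,\rho^{3/2}h_{\rho t}(y).
\end{equation}

We turn to $R_t$. For $s\in[t/2,t]$ we have $h_s\le3h_t$. For $s\le t/2$ we have $b(T+t-s)=O(t^{-3/2}\log^2t)$. By \eqref{e.int},
\[
R_t(y)\le3\beta_T\,h_t(y)+O(t^{-3/2}\log^2t)\,e^{-y^2/(2t)} .
\]
The last term equals $O(y^{-1}\log^2t)\,h_t(y)$, so it is $o(1)h_t(y)$ when $y\ge t^{1/4}$. When $1\le y\le t^{1/4}$, it is $o(t^{-1/2})h_{\sqrt t}(y)$, because then $h_{\sqrt t}(y)\ge(2\pi e)^{-1/2}t^{-3/4}$. As $h_t\le\rho^{3/2}h_{\rho t}$, we obtain
\begin{equation}\label{e.R}
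R_t(y)\le(3\beta_T+o(1))\,\rho^{3/2}h_{\rho t}(y)+o(t^{-1/2})\,h_{\sqrt t}(y).
\end{equation}

Finally, $u(T+t,-y)=o(1)$ by Lemma \ref{l.crude}, so
\[
V_{T+t}f(-y)=(1+o(1))\,e^{-\sqrt2y}\,v(T+t,y).
\]
Together with \eqref{e.sandwich}, \eqref{e.D} and \eqref{e.R}, this gives, on $(-\infty,-1]$,
\[
\big(e^{-\beta_T}\mu_T-o(1)\big)g_t\le V_{T+t}f\le\big(\rho^{3/2}(\mu_T+3\beta_T)+o(1)\big)g_{\rho t}+o(t^{-1/2})\,g_{\sqrt t}.
\]
Both $e^{-\beta_T}\mu_T$ and $\rho^{3/2}(\mu_T+3\beta_T)$ are within $\eps/2$ of $\mu(f)$ if $T$ is large and $\rho$ is close to $1$. This proves \eqref{e.key}, and completes the proof of Theorem \ref{t.main}. \qed

\section{Concluding remarks}\label{s.concl}

\subsection{The top particle assumption.}\label{ss.top}
The following fact was left open in \cite{CGS23} and is due to Chen, Chowdhury, Shekhar and Zhu \cite{CCSZ26}, who obtain it along with the domains of attraction.

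\begin{proposition}
Every fixed point belongs to $\M$ a.s.
\end{proposition}

It can be deduced quickly from two classical results.
\begin{itemize}
\item \emph{Spreading} \cite{AW78}. If $\partial_tw=\frac12\partial_z^2w+w-w^2$, where $0\le w\le1$ and $w(0,\cdot)$ is continuous and non-zero, then $\inf_{|z|\le ct}w(t,z)\to1$ as $t\to\infty$ for each $c<\sqrt2$.
\item \emph{Hopf's maximal inequality} \cite[Chapter 1]{Kre85}. If a Markov operator $P$ preserves a probability measure $\pi$, then for $F\ge0$ and $c>0$,
\[
\pi\Big(\sup_{N\ge1}\frac1N\sum_{n=0}^{N-1}P^nF>c\Big)\le\frac1c\int F\,d\pi .
\]
\end{itemize}

\begin{proof}
Let $\pi$ be the law of a fixed point $\theta$, and let $P$ be the time-one transition operator, which is defined $\pi$-a.e. Take $f\in\calC$ and $F(\eta)=1-e^{-\pair f\eta}$. Then
\[
P^nF(\eta)=1-e^{-\pair{V_nf}\eta}\ge u(n,x)\qquad\text{for every atom $x$ of $\eta$.}
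\]
The spreading result, applied with $c=1$ to $w(t,z)=u(t,z+\sqrt2t)$, shows that $\inf_{x\le n\le2x}u(n,x)\to1$ as $x\to+\infty$. If $\eta\in\calN\setminus\M$, it has arbitrarily large atoms $x$, and the choice $N=\lfloor2x\rfloor$ shows that the supremum in Hopf's inequality is at least $1/2$. Hence $\P(\theta\notin\M)\le3(1-L_\theta(f))$, and \eqref{e.small} concludes.
\end{proof}

\subsection{Other offspring laws.}
Suppose, as in \cite{ABK13}, that the number of children is at least one and has mean two and finite variance. The killing rate $u$ in \eqref{e.FK} is then replaced by a function of $u$ lying between $0$ and $Ku$, for a constant $K$. The only effect on Sections \ref{s.exist} and \ref{s.unique} is that $e^{-\beta_T}$ becomes $e^{-K\beta_T}$, so the proof of Theorem \ref{t.main} covers this setting too.

\end{document}
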